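\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ED}{\mathrm{ED}}

\title{Synchronization Strings:\\ Channel Simulations by Nearest-Prefix Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Shahrasbi and Vitercik proved that a channel with adversarial insertions and deletions can simulate, in real time, a channel that only substitutes symbols. Their theorem covers one-way and interactive communication, over large alphabets and over bits.

We give a short, self-contained proof of all four cases. The receiver finds the prefix of the synchronization string nearest to what it has received, in ordinary edit distance, and jumps there if that is a step forward. A single covering argument bounds everything it loses. No suffix distance is needed, and no analysis of how the parties regain synchronization. Over large alphabets the constants improve. Over bits we obtain the same rate, error fraction, block structure and success probability, without a union bound over error patterns.
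\end{abstract}

\section{Introduction}

A substitution damages one symbol of a conversation, while an insertion or deletion displaces every later symbol. Haeupler, Shahrasbi and Vitercik~\cite{HSV} showed that the second kind of noise reduces to the first. They place intermediaries at the two ends of an insertion-deletion channel so that Alice and Bob see an ordinary \emph{corruption channel}, in which symbols may be changed but are not moved. Such a \emph{channel simulation} must hand over each symbol at once, because the next message may depend on it. The sender labels its symbols with the letters of a \emph{synchronization string}~\cite{HS17}, and the receiver uses the labels to estimate the sender's position.

\paragraph{Earlier proofs.}
The proof in~\cite{HSV} has three layers. The first is a streaming decoder imported from~\cite{HS17}. It minimizes the suffix distance of Braverman, Gelles, Mao and Ostrovsky~\cite{BGMO}, and comes with a uniqueness lemma, a count of misdecodings and a special dynamic program. In the second layer, a pointer follows the decoder's estimates by moving $0$, $1$ or $2$ places at a time. A case analysis bounds the time it spends catching up, separately in the one-way, interactive and binary settings. The third layer, for bits, adds headers, masks the data with bits of limited independence, and takes a union bound over the adversary's error patterns.

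The streaming decoder presented in the later survey~\cite{HS21} also uses a suffix distance. Faster simulations are obtained in~\cite{HS18} from specially constructed strings. Recent work determines the smallest alphabet over which synchronization strings exist~\cite{XFQT}.

\subsection{Our results}

We prove the main theorem of~\cite{HSV} (Theorem~1.1 there, stated formally as Theorems 3.3, 3.5, 3.11 and 3.13) in the following form.

\begin{theorem}\label{thm:main}
Suppose that $n$ uses of an insertion-deletion channel over $\Sigma$ are available, with at most $n\delta$ adversarial errors.
\begin{enumerate}
\item[(a)] Let $0<\eps<1$, let an $\eps$-synchronization string of length $n$ over $\Sigma_{syn}$ be given, and suppose $|\Sigma_{sim}|\cdot|\Sigma_{syn}|\le|\Sigma|$. A corruption channel over $\Sigma_{sim}$ can be simulated deterministically
\begin{itemize}
\item in the one-way case, for $n(1-\delta)$ rounds, at most $n\delta\bigl(2+\frac1{1-\eps}\bigr)$ of them corrupted;
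\item in the interactive case, for $n(1-2\delta)$ rounds, at most $n\delta\bigl(4+\frac4{1-\eps}\bigr)$ of them corrupted.
\end{itemize}
\item[(b)] Let $\Sigma=\{0,1\}$ and let $\delta$ be sufficiently small. In both cases a binary corruption channel can be simulated for $n\bigl(1-O(\sqrt{\delta\log(1/\delta)})\bigr)$ rounds. With probability at least $1-(e\delta)^{n\delta}$, the corrupted rounds are covered by $O(n\delta)$ intervals of length $\lceil\sqrt{\log(1/\delta)/\delta}\,\rceil$, and so form an $O(\sqrt{\delta\log(1/\delta)})$ fraction of all rounds.
\end{enumerate}
Given the synchronization string, the simulations take $O(n)$ operations per received symbol.
\end{theorem}

Part (b) matches~\cite{HSV}. Part (a) is stronger for every $\eps$. The one-way bound in~\cite{HSV} is twice ours. The interactive bound there is $n\delta(6+\frac4{1-\eps})$ corruptions in $n-2n\delta(1+\frac1{1-\eps})$ rounds, and our bound also holds for any smaller number of rounds than stated. For small $\eps$, the simulated interactive error fraction now stays below $1/4$ for $\delta<1/34$, in place of $\delta<1/44$. We do not revisit the lower bound or the coding applications of~\cite{HSV}.

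\paragraph{Why the proof is shorter.}
Prefixes of lengths $i$ and $j$ are at edit distance only $|i-j|$, which is why~\cite{HS17} turned to suffix distances. We show that ordinary edit distance suffices, and that it says more. If the nearest prefix is the wrong one, then \emph{both} the guess and the true position lie in an interval whose length is paid for by the errors inside it (Lemma~\ref{lem:guess}). The receiver can therefore follow every forward guess immediately, since the positions it skips by mistake are paid for too. This one statement replaces the first two layers above.

For bits, the sender simply overwrites any bit that would complete a false header. A corruption channel is allowed such damage. Synchronization then holds with certainty, and randomness serves only to make overwriting rare.

\paragraph{Credit.}
The model, the labelling, the dummy symbols, and the use of headers with a transmitted masking key come from~\cite{HSV}. Comparing two alignments by the triangle inequality is the step behind the uniqueness lemmas of~\cite{BGMO,HS17}. Lemma~\ref{lem:paths} iterates it, and is a relative of the self-matching property in~\cite{HS17}. Charging wrong decodings to intervals dense in errors goes back to Schulman's analysis of tree codes~\cite{Sch}. Overwriting is a lossy form of bit stuffing. Lemma~\ref{lem:exist} reproves a known existence result by Rosenfeld's counting method~\cite{Ros}. We know of no earlier analysis of the nearest-prefix rule for synchronization strings.

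\subsection{The Organization of the Paper}
Section~\ref{sec:def} fixes the model. Section~\ref{sec:dec} analyzes the decoder. Section~\ref{sec:sim} derives the simulations, which together prove Theorem~\ref{thm:main}.

\section{Definitions and preliminaries}\label{sec:def}

\paragraph{Error model and communication channels.}
We use the model of~\cite{BGMO,HSV}. Two intermediaries $C_A$ and $C_B$ share the noisy channel, but no randomness. The adversary sees everything sent so far and may make $k=n\delta$ errors. We take $k$ to be a positive integer. Logarithms are binary.

In the \emph{one-way} channel, $C_A$ may send $L=n$ symbols. An error is an insertion or a deletion.

In the \emph{interactive} channel, each intermediary may send $L=n/2$ symbols. $C_A$ starts, and each symbol received is answered by one symbol. An error, or \emph{edit corruption}, replaces the symbol in transit by any symbol and delivers it to either intermediary. The conversation stops when a symbol reaches an intermediary that has no transmissions left.

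Our $C_A$ sends padding once it has nothing else to send. Call a symbol reaching $C_B$ \emph{stray} if it is an insertion (one-way) or results from turning back a transmission of $C_B$ (interactive). We use three immediate facts.
\begin{enumerate}
\item[(F1)] $C_B$ receives at least $L-k$ symbols, and in the interactive case so does $C_A$. Indeed, when the conversation stops, one side has sent $L$ symbols and received at least $L$, and at most $k$ of its symbols were turned back.
\item[(F2)] If there are $b\le k$ stray symbols, then the $m$th symbol of $C_A$, if delivered, is among the first $m+b$ symbols that $C_B$ receives.
\item[(F3)] Each error causes at most one deletion and one insertion in the stream from $C_A$ to $C_B$.
\end{enumerate}

\begin{definition}[Corruption channel simulation~\cite{HSV}]
Alice and Bob run an arbitrary protocol and see only the symbols that their intermediaries reveal to them. An intermediary may reveal several symbols in succession.

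In a \emph{one-way} simulation of $n'$ rounds, Alice hands $X_1,\dots,X_{n'}$ to $C_A$ one at a time, and $C_B$ must reveal exactly $n'$ symbols to Bob. Round $j$ is \emph{uncorrupted} if the $j$th revealed symbol equals $X_j$ and is revealed in response to $X_j$, before Alice hands over another symbol.

In an \emph{interactive} simulation, exactly $n'/2$ symbols must be revealed to each party. Alice starts with $X_1$. Bob answers the $j$th symbol revealed to him with $Y_j$, and Alice answers the $j$th symbol revealed to her with $X_{j+1}$ if $j<n'/2$. Each $X_j$ and each $Y_j$ is a round, \emph{uncorrupted} if it equals the $j$th symbol revealed to the other party. We call the pair $(X_j,Y_j)$ the $j$th \emph{exchange}.
\end{definition}

\paragraph{String notation and edit distance.}
We write $S(x,y]$ for $S[x+1]\cdots S[y]$. The edit distance $\ED(U,V)$ is the least number of insertions and deletions turning $U$ into $V$. It is a metric, and equals $|U|+|V|$ minus twice the length of a longest common subsequence.

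\paragraph{Synchronization strings.}
\begin{definition}[\cite{HS17}]
A string $S$ is an \emph{$\eps$-synchronization string} if, whenever $0\le x<y<z\le|S|$,
\[
\ED\bigl(S(x,y],\,S(y,z]\bigr)>(1-\eps)(z-x).
\]
\end{definition}
Prefixes inherit this property. With $\ge$ in place of $>$, the inequality also holds when one of the two intervals is empty. Part (a) of Theorem~\ref{thm:main} is given such a string. Part (b) needs one to exist, so we include a proof.

\begin{lemma}\label{lem:exist}
Over $q\ge 64^{1/\eps}$ letters there are $\eps$-synchronization strings of every length.
\end{lemma}
\begin{proof}
Let $a_m$ count those of length $m$, so $a_0=1$. We show $a_{m+1}\ge(q/2)a_m$ by induction. Append a letter to one of length $m$. If the result fails the definition, then some suffix, of length $d\ge2$, has a subsequence $WW$ with $|W|=\lceil\eps d/2\rceil$. There are at most $2^dq^{d-\eps d/2}$ such suffixes: choose the positions of $WW$, then the letters outside the second $W$. The part before the suffix has at most $a_{m+1-d}\le(2/q)^{d-1}a_m$ possibilities. So of the $qa_m$ extensions, the number that fail is at most
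\[
\frac q2\,a_m\sum_{d\ge2}\bigl(4q^{-\eps/2}\bigr)^d\le\frac q4\,a_m.\qedhere
\]
\end{proof}

\section{Nearest-Prefix Decoding}\label{sec:dec}

Fix an $\eps$-synchronization string $S$ of length $N$, and put
\[
c=1+\frac1{1-\eps}\ \ge\ 2.
\]
The letters of $S$ are sent in order. Each is delivered or deleted, and other letters may be inserted anywhere. Let $R$ be the received string.

\begin{framed}
\noindent\textbf{The decoder.} When $R[t]$ arrives, \emph{guess} a number $g\in\{0,\dots,N\}$ that minimizes $\ED\bigl(R(0,t],S(0,g]\bigr)$, breaking ties in any fixed way. If $g$ is positive and exceeds all earlier guesses, \emph{accept} this arrival as position $g$.
\end{framed}

Position $j$ is \emph{recovered} if $S[j]$ is delivered and that arrival is accepted as position $j$.

\begin{theorem}\label{thm:dec}
If there are at most $K$ insertions and deletions, all but at most $cK$ positions are recovered.
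\end{theorem}

We use the usual grid for edit distance~\cite{WF}. The vertex $(t,i)$ has \emph{column} $t$ and \emph{height} $i$. A \emph{path} may enter it from $(t-1,i)$ or $(t,i-1)$ at cost $1$, or from $(t-1,i-1)$ at cost $0$ provided that $R[t]=S[i]$. The least cost of a path from $(u,h)$ to $(t,i)$ is $\ED(R(u,t],S(h,i])$. In particular, the decoder only has to compute one new column of distances per arrival, in $O(N)$ operations. The actual insertions, deletions and deliveries trace out the \emph{true path} $T$, which starts at $(0,0)$ and has cost at most $K$.

The first lemma says that two paths cannot separate cheaply.

\begin{lemma}\label{lem:paths}
Let $P$ and $Q$ be paths from $(0,0)$ to $(t,x)$ and $(t,y)$. They have a common vertex $(u,h)$ after which their costs add up to at least $(1-\eps)(x+y-2h)$.
\end{lemma}
\begin{proof}
Induct on $x+y$. If $x=y$, take the common endpoint. Otherwise, by symmetry, let $x>y$. Cut $P$ at a vertex $(t',y)$ of height $y$, and cut $Q$ at a vertex $(t',y')$ in the same column. Then $y'\le y$. The two final pieces align the same string $R(t',t]$ with $S(y,x]$ and with $S(y',y]$. By the triangle inequality their costs add up to at least
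\[
\ED\bigl(S(y',y],\,S(y,x]\bigr)\ge(1-\eps)(x-y').
\]
The two initial pieces end at $(t',y)$ and $(t',y')$. By induction they have a common vertex $(u,h)$ after which they cost at least $(1-\eps)(y+y'-2h)$. Add the two bounds.
\end{proof}

\begin{lemma}\label{lem:guess}
Suppose that an arrival takes $T$ to $(t,i)$ and produces the guess $g$. Then $T$ passes through a vertex $(u,h)$, with $h\le\min(g,i)$, such that its cost $\beta$ from $(u,h)$ to $(t,i)$ satisfies
\[
\max(g,i)-h\le c\beta.
\]
\end{lemma}
\begin{proof}
Let $P$ be a cheapest path from $(0,0)$ to $(t,g)$. Apply Lemma~\ref{lem:paths} to $P$ and to $T$ up to $(t,i)$, and let $\alpha$ and $\beta$ be their costs after the common vertex $(u,h)$. Then $\alpha\le\beta$. Otherwise, following $P$ to $(u,h)$ and then following $T$ would show that $S(0,i]$ is nearer to $R(0,t]$ than $S(0,g]$ is. Hence
\[
g+i-2h\le\frac{2\beta}{1-\eps}.
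\]
The horizontal and vertical extents of a path differ by at most its cost. Both final pieces have horizontal extent $t-u$, so $|g-i|\le\alpha+\beta\le2\beta$. Average the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $k_j$ be the total cost of the steps of $T$ that start at height $j-1$. We claim that for every unrecovered position $j$ there is an $h$ with $0\le h<j$ and
\begin{equation}\label{eq:cover}
j-h\le c\,(k_{h+1}+\dots+k_j).
\end{equation}
If $S[j]$ is deleted, take $h=j-1$. If it is delivered, then either its own guess differs from $j$, or an earlier arrival had a guess of at least $j$. In both cases some arrival, no later than that of $S[j]$, has a guess $g$ and a true height $i$ with $g\ne i$ and $\max(g,i)\ge j$. Lemma~\ref{lem:guess} gives $j-h\le c\beta$, and $\beta>0$ because $g\ne i$. Every step of $T$ up to the delivery of $S[j]$ starts below height $j$. So $h<j$ and $\beta\le k_{h+1}+\dots+k_j$, which proves the claim.

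Now take the largest unrecovered $j$, remove its interval $(h,j]$, and repeat with the positions up to $h$. The removed intervals are disjoint and contain every unrecovered position. By~\eqref{eq:cover} their total length is at most $cK$.
\end{proof}

\section{Channel Simulations}\label{sec:sim}

\subsection{One-way channel simulation over a large alphabet}\label{sec:oneway}

Identify $\Sigma_{sim}\times\Sigma_{syn}$ with a subset of $\Sigma$, and read any other symbol as a fixed pair. We call the two components the \emph{payload} and the \emph{tag}. Fix $N\le L-k$ and an $\eps$-synchronization string $S$ of length $N$.

\begin{framed}
\noindent$C_A$ sends $(X_j,S[j])$ on receiving $X_j$, for $j=1,\dots,N$. It then sends padding.

\smallskip\noindent
$C_B$ runs the decoder on the tags of its first $N$ arrivals. When an arrival is accepted as position $j$, it reveals dummies until Bob has $j-1$ symbols, and then reveals the payload. After handling its $N$th arrival, it reveals dummies until Bob has $N$ symbols.
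\end{framed}

\begin{theorem}\label{thm:oneway}
This simulates $N$ rounds of a one-way corruption channel, at most $(c+1)k$ of them corrupted.
\end{theorem}
\begin{proof}
Until the final filling, the number of symbols revealed equals the largest guess so far. The filling takes place by (F1), so Bob gets exactly $N$ symbols. Call position $j$ \emph{late} if it is delivered after the $N$th arrival. If $j$ is recovered and not late, then $X_j$ is revealed at once as Bob's $j$th symbol. At most $ck$ positions are unrecovered, by Theorem~\ref{thm:dec}. At most $b\le k$ are late, by (F2).
\end{proof}

\subsection{Interactive channel simulation over a large alphabet}

We use the same protocol with answers added. When $C_B$ reveals a payload, it sends Bob's answer back as a payload. It answers every other arrival with a dummy, and discards Bob's answers to dummies. $C_A$ reveals to Alice the payloads of its first $N$ arrivals.

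\begin{theorem}\label{thm:inter}
This simulates $2N$ rounds of an interactive corruption channel, at most $4ck$ of them corrupted.
\end{theorem}
\begin{proof}
By (F1), each party is shown exactly $N$ symbols. Exchange $j$ is uncorrupted if position $j$ is recovered, is not late, and the answer to it is not tampered with. So if the tag stream suffers $K$ insertions and deletions, the number of damaged exchanges is at most $cK+b$ plus the number of tampered answers.

An error on a symbol of $C_A$ adds at most $2$ to $K$, and so contributes at most $2c$. An error on a symbol of $C_B$ tampers with one answer and adds at most $1$ to each of $K$ and $b$, and so contributes at most $c+2\le2c$. Thus at most $2ck$ exchanges are damaged.
\end{proof}

Taking $N=L-k$ in Theorems~\ref{thm:oneway} and~\ref{thm:inter} proves Theorem~\ref{thm:main}(a).

\subsection{Binary channel simulation}

We treat the one-way and interactive cases together. Take $\eps=1/2$, so that $c=3$. Write the letters of the synchronization string as $\tau$-bit \emph{tags} ending in $1$, where $\tau$ is a constant. Any other $\tau$-bit string is read as a fixed letter. Lemma~\ref{lem:exist} allows $\tau=13$. The efficiently constructible strings of~\cite{HS18} may be used instead, with another constant. Set
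\[
s=\lceil2\log(1/\delta)\rceil,\qquad
r=\Bigl\lceil\sqrt{\log(1/\delta)/\delta}\,\Bigr\rceil,\qquad
\ell=r+2s+\tau+1,\qquad
N=\Bigl\lfloor\frac{L-2k}{\ell}\Bigr\rfloor,
\]
with $\delta$ small enough that $\tau\le s\le r$. Let $S$ have length $N$.

\begin{framed}
\noindent$C_A$ sends $N$ \emph{frames} of $\ell$ bits and then pads with ones. Frame $j$ carries Alice's next $r$ bits $x_1,\dots,x_r$, each sent as soon as she supplies it and the preceding bits of the frame are out. The frame is
\[
\underbrace{0^s1}_{\text{marker}}\quad
\underbrace{S[j]}_{\text{tag}}\quad
\underbrace{(0^s\,x_1\cdots x_r)\oplus\rho\rho\rho\cdots}_{\text{body of $s+r$ bits}}
\]
where the \emph{key} $\rho\in\{0,1\}^s$ is drawn uniformly just before the body begins. There is one exception. If a body bit would be the $s$th consecutive zero, $C_A$ sends $1$ instead, and we call the frame \emph{patched}.

\smallskip\noindent
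$C_B$ watches for the marker at all times. On seeing it, $C_B$ abandons whatever it was reading and passes the next $\tau$ bits to the decoder as a tag. If the tag is accepted as position $j$, it reveals dummies until Bob has $(j-1)r$ bits, reads $s$ bits as the key, and unmasks and reveals the next $r$ bits as they arrive. It then waits for a marker, as it also does if the tag is not accepted. After handling its $(L-k)$th bit, it fills Bob's string with dummies to length $Nr$ and reveals nothing further.

\smallskip\noindent
In the interactive case, $C_B$ answers each bit that it unmasks with Bob's answer, and every other bit with $0$. $C_A$ reveals to Alice the bit it receives after sending each data bit.
\end{framed}

\begin{theorem}\label{thm:binary}
This simulates $n\bigl(1-O(\sqrt{\delta\log(1/\delta)})\bigr)$ rounds of a binary corruption channel. With probability at least $1-(e\delta)^k$, the corrupted rounds lie in at most $13k$ blocks of $r$ consecutive rounds (one-way) or $r$ consecutive exchanges (interactive).
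\end{theorem}
\begin{proof}
\emph{Length.} The frames occupy at most $L-2k$ transmissions. By (F1) and (F2), all of them are sent, none of their bits is delivered after the final filling, and the filling takes place. Before it, Bob has at most $r$ times the largest guess so far, so the protocol is well defined. Bob is shown exactly $Nr$ bits, and in the interactive case so is Alice. Since $1/n\le\delta$,
\[
\frac{Nr}{L}\ge\Bigl(1-\frac{2k+\ell}{L}\Bigr)\frac r\ell
\ge1-O(\delta r+s/r)=1-O\bigl(\sqrt{\delta\log(1/\delta)}\bigr).
\]

\emph{Tags.} Call a frame \emph{hit} if an error occurs from the sending of its first bit until the sending of the first bit after it. At most $k$ frames are hit. Thanks to patching, the marker occurs in the output of $C_A$ only at the start of a frame. So during a frame $j$ that is not hit, $C_B$ sees the marker whatever its previous state, reads $S[j]$, and sees no further marker.

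Regard $S[j]$ as delivered if frame $j$ is not hit, and as deleted otherwise. Regard all other tags read by $C_B$ as insertions. Each of these follows either the marker of a hit frame, or a marker that contains an inserted bit or a gap left by a deletion. Markers cannot overlap, so by (F3) there are at most $2k$ of the second kind. The tag stream thus suffers at most $k$ deletions and $3k$ insertions. By Theorem~\ref{thm:dec}, all but $12k$ positions are recovered. If $j$ is recovered and frame $j$ is not patched, then the $j$th block of $r$ rounds or exchanges is uncorrupted.

\emph{Patches.} Recovered frames are not hit, so it remains to count the frames that are patched but not hit. Fix a frame. Condition on the execution up to the drawing of its key $\rho$, and on all coins of Alice and Bob. We may assume that the frame has not yet been hit, so $C_B$ has just read its tag.

Imagine completing the frame with no errors, no patching and no marker detection. Then $C_B$ either ignores the body or unmasks it correctly. In both cases nothing shown to Alice or Bob depends on $\rho$, and so neither do $x_1,\dots,x_r$. Any $s$ consecutive bits of this imagined body involve each bit of $\rho$ once, and are therefore uniform. Hence the imagined body contains $0^s$ with probability at most
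\[
p=(r+1)2^{-s}\le\ell\delta^2.
\]
The real execution agrees with the imagined one until the first error or patch. So the frame is patched but not hit with conditional probability at most $p$, whatever the adversary does. Applying this to frames in order, and using $Np\le n\delta^2=k\delta$, the probability of $k$ or more such frames is at most
\[
\binom Nk p^k\le\Bigl(\frac{eNp}{k}\Bigr)^k\le(e\delta)^k.
\]
Outside this event, at most $12k+k$ blocks are damaged.
\end{proof}

The corrupted rounds are thus covered by at most $26k$ intervals of $r$ rounds, and $kr=O\bigl(n\sqrt{\delta\log(1/\delta)}\bigr)$. This proves Theorem~\ref{thm:main}(b).

\end{document}
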